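\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\usepackage{fullpage}
\usepackage[bibliography=common]{apxproof}
\setcitestyle{authoryear,open={(},close={)}}

\newtheoremrep{thm}{Theorem}
\newtheoremrep{lem}{Lemma}
\newtheoremrep{prop}{Proposition}
\newtheoremrep{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\overline{\mathcal{F}}_W}
\newcommand{\Top}{\mathrm{Top}}

\begin{document}

\title{A short proof that Luce contracts are optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a principal who divides a fixed budget among agents according to which of them succeed at independent tasks. Goel and Hann-Caruthers showed that each maximal effort profile is implemented by exactly one Luce contract, that is, by exactly one limit of contracts that share the budget among the successful agents according to fixed weights. We give a short, self-contained proof of their theorem. Existence comes from a fixed-point problem in which an agent's weight grows with her shortfall from a target effort. Uniqueness comes from sorting the agents by a ratio of weights. The two characterizations on which the original proof rests are not needed, and we recover both afterwards. The argument also shows that Luce contracts are optimal for budgets of any size.
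\end{abstract}

\section{Introduction}

We revisit the problem of a principal who has a fixed sum of money with which to motivate several agents. Each agent privately chooses, at a cost, her probability of succeeding at a task of her own. The principal sees only who succeeded, and announces in advance how the money will be divided in each event. Unspent money is worthless to the principal, whose interest therefore lies in the maximal effort profiles: those that some contract induces and that no contract improves on coordinate by coordinate.

The main theorem of \citet{ghc} says that a very small family of contracts is enough. A weighted contract divides the budget among the successful agents according to fixed positive weights, and a Luce contract is a limit of weighted contracts. The theorem states that every maximal profile is an equilibrium of exactly one Luce contract. Its original proof has three parts. A four-step perturbation argument shows that contracts inducing a maximal profile must give the whole budget to successful agents. An extremal argument, which adjusts weights and merges priority classes, then produces a Luce contract. Finally, uniqueness is proved separately for equal and for different priority orders.

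Our contribution is a proof that replaces the first two parts by one short argument, and the third by one inequality. Take any implementable profile as a target, and give each agent a weight equal to her shortfall from the target plus a small constant. Brouwer's theorem makes these weights consistent with the agents' best responses. As the constant vanishes, the agents who still fall short acquire first claim on the entire budget. No contract can offer them more as a group, and yet some contract induces them to meet the target. So nobody falls short. Thus every implementable profile lies below an equilibrium of a Luce contract, and a maximal profile must be that equilibrium.

The complete proof consists of Lemmas~\ref{lem:group} and~\ref{lem:sge}, which are read off the first-order conditions, Proposition~\ref{prop:main}, and Theorem~\ref{thm:main}. It uses no priority orders, no perturbation of a given contract, and no induction. Its only outside ingredient beyond elementary analysis is Brouwer's theorem, the usual tool for showing that the agents' game has an equilibrium at all.

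We then obtain the two intermediate characterizations of \citet{ghc} from our results and one further inequality, which reverses the original order of deduction. We also note that the fixed-point argument never requires the budget to be small. Luce contracts are therefore optimal even when some agents can be induced to succeed with certainty, a case that the original analysis sets aside.

\subsection*{Related literature}

The model and the main statements are due to \citet{ghc}. Our Theorem~\ref{thm:main}, Theorem~\ref{thm:sge} and Proposition~\ref{prop:free} are their Theorem~2, Theorem~1 and Proposition~3.\footnote{Statement numbers and comparisons of proofs refer to the arXiv version of their paper.} We assume none of their results, but we reuse several of their ideas. The inequalities of Lemma~\ref{lem:group} appear in their Proposition~3, and are of the kind familiar from \citet{hall} and \citet{border}. They compare ratios of weights to prove uniqueness among contracts with a common priority order, and we put that comparison in a cumulative form that survives limits. Lemmas~\ref{lem:luce} and~\ref{lem:top}, which the proof of Theorem~\ref{thm:main} does not use, are condensed versions of their arguments.

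There is also a close connection with cooperative games. At a fixed effort profile, the expected rewards under a Luce contract form a weighted Shapley value, in the sense of \citet{ks}, of the game in which the worth of a group is the probability that someone succeeds and all who do belong to the group. \citet*{mss} prove that every point of the core is a weighted value, and that the correspondence is one-to-one for strictly convex games. \citet{ar} prove a related result for Luce's choice model with random menus. The theorem of Monderer, Samet and Shapley could replace the second and third parts of the original proof, but it would carry their difficulty, and one would still have to show that a maximal profile exhausts the budget. We use neither result.

Feeding the positive part of a shortfall into a fixed-point map is an old device, found in \citet{nash} and in existence proofs for competitive equilibrium. What we add is a particular map. It determines weights and efforts together, and it treats each lagging agent as if she met her target when computing the incentives of the others. This is what removes the need for the intermediate characterizations.

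\section{Model}

The agents are indexed by $[n]=\{1,\dots,n\}$ and are risk neutral. Agent $i$ picks a success probability $p_i\in[0,1]$ at cost $c_i(p_i)$. The function $c_i:[0,1]\to\R$ is differentiable, strictly increasing and strictly convex, and $c_i'(0)=0$. In particular, $c_i'$ is continuous and strictly increasing. Successes are independent across agents. We write $S$ for the set of successful agents, and $\P_p$ and $\E_p$ for probability and expectation at the profile $p$.

The principal has a budget $B>0$. Dividing every cost function by $B$ leaves incentives unchanged, so we measure money in units of the budget and set $B=1$.

\begin{definition}
A \textit{contract} $f$ specifies shares $f_i(S)\geq 0$, for $i\in[n]$ and $S\subseteq[n]$, such that $\sum_{i\in[n]} f_i(S)\leq 1$ for every $S$.
\end{definition}

The contracts form a compact subset $\F$ of a Euclidean space. Under $f\in\F$, the payoff of agent $i$ is $\E_p[f_i(S)]-c_i(p_i)$. Let $E(f)$ be the set of pure-strategy Nash equilibria of this game. We say that $f$ \textit{implements} $p$ if $p\in E(f)$, and that $p$ is \textit{implementable} if some contract implements it. An implementable profile $p$ is a \textit{maximal equilibrium} if no implementable $q\neq p$ satisfies $q\geq p$ coordinatewise. The principal maximizes a continuous, strictly increasing function $V$ over the implementable profiles.

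\subsection*{Small budget}

\citet{ghc} work under the following condition, which says that the whole budget is too little to make any agent succeed with certainty. We mention it in each statement that needs it.

\begin{assumption}
\label{ass:small}
For every agent $i$, we have $c_i'(1)>1$.
\end{assumption}

\section{Main results}

We begin with the agents' incentives. The expected gain of agent $i$ from succeeding is
\[
r_i(f,p)=\E_p\big[f_i(S\cup\{i\})-f_i(S\setminus\{i\})\big].
\]
It does not depend on $p_i$, and her expected reward equals $p_i\,r_i(f,p)+\E_p[f_i(S\setminus\{i\})]$. She therefore has a unique best response $b_i(f,p)$, determined by
\begin{equation}
\label{eq:foc}
c_i'\big(b_i(f,p)\big)=\min\big\{\max\{r_i(f,p),0\},\;c_i'(1)\big\}.
\end{equation}
The map $b=(b_1,\dots,b_n)$ is continuous in $(f,p)$, and $p\in E(f)$ if and only if $p=b(f,p)$.

Inducing $p_i$ requires paying agent $i$ at least $p_ic_i'(p_i)$ on average, and this money must be paid when she succeeds. Adding over a group of agents gives the only property of general contracts that we need.

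\begin{lemrep}
\label{lem:group}
Every implementable profile $p$ satisfies the \emph{group constraints}
\[
\sum_{i\in I}p_ic_i'(p_i)\leq \P_p[S\cap I\neq\emptyset]\qquad\text{for all } I\subseteq[n].
\]
\end{lemrep}
\begin{proof}
Let $p\in E(f)$. By \eqref{eq:foc}, $c_i'(p_i)\leq r_i(f,p)$ whenever $p_i>0$. Hence
\begin{equation}
\label{eq:chain}
\begin{aligned}
\sum_{i\in I}p_ic_i'(p_i)\leq\sum_{i\in I}p_i\,r_i(f,p)
&\leq\sum_{i\in I}p_i\,\E_p[f_i(S\cup\{i\})]\\
&=\E_p\Big[\sum_{i\in S\cap I}f_i(S)\Big]\leq\P_p[S\cap I\neq\emptyset],
\end{aligned}
\end{equation}
as claimed.
\end{proof}

We next recall two classes of contracts from \citet{ghc}.

\begin{definition}
A contract $g$ is \textit{successful-get-everything} (SGE) if $g_i(S)=0$ for $i\notin S$, and $\sum_{i\in S}g_i(S)=1$ for $S\neq\emptyset$. It is \textit{weighted} if it is SGE and there are $\lambda_1,\dots,\lambda_n>0$ with $g_i(S)=\lambda_i/\sum_{j\in S}\lambda_j$ for $i\in S$.
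\end{definition}

Let $\W$ be the closure of the set of weighted contracts. It is compact, and all of its members are SGE. Since an SGE contract $g$ pays nothing for failure, at every profile $p$ it satisfies
\begin{equation}
\label{eq:pay}
r_i(g,p)\geq 0\qquad\text{and}\qquad \E_p[g_i(S)]=p_i\,r_i(g,p).
\end{equation}
With a small budget, its equilibria are interior and determine the expected rewards.

\begin{lemrep}
\label{lem:sge}
Under Assumption~\ref{ass:small}, if an SGE contract $g$ implements $p$, then $0<p_i<1$ and $\E_p[g_i(S)]=p_ic_i'(p_i)$ for every $i$.
\end{lemrep}
\begin{proof}
Since $0\leq r_i(g,p)\leq 1<c_i'(1)$, equation \eqref{eq:foc} gives $c_i'(p_i)=r_i(g,p)$ and $p_i<1$ for every $i$. The formula for the expected reward follows from \eqref{eq:pay}. A lone successful agent receives the whole budget, so $r_i(g,p)\geq\prod_{j\neq i}(1-p_j)>0$, and thus $p_i>0$.
\end{proof}

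We come to the key step. Given a target $p$ and a tentative profile $x$, we weight the agents by how far $x$ falls short of $p$. We then let them respond to the coordinatewise maximum $x\vee p$ instead of $x$. With this choice, a group of lagging agents is exactly as likely to contain a success as it is at the target, so its group constraint applies as it stands.\footnote{We use the theorem of \citet{brouwer} in the following form: every continuous map from $[0,1]^n$ to itself has a fixed point.}

\begin{proprep}
\label{prop:main}
If $p\in[0,1]^n$ satisfies the group constraints, then some contract in $\W$ has an equilibrium $q\geq p$.
\end{proprep}
\begin{proof}
For an integer $m\geq1$ and $x\in[0,1]^n$, let $w^m(x)$ be the weighted contract with weights
\[
\lambda_i=\tfrac1m+\max\{p_i-x_i,\,0\}.
\]
The map $x\mapsto b(w^m(x),\,x\vee p)$ is continuous from $[0,1]^n$ to itself, so it has a fixed point $x^m$. Along a subsequence, $x^m\to x$ and $w^m(x^m)\to g\in\W$. Put $q=x\vee p$. By continuity, $x=b(g,q)$.

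Suppose that $I=\{i: x_i<p_i\}$ is nonempty. The weights of the agents in $I$ have positive limits, and all other weights tend to $0$. Hence $\sum_{i\in I}g_i(S)$ equals $1$ if $S$ meets $I$, and $0$ otherwise. For $i\in I$ we have $q_i=p_i>0$ and $x_i<1$, so \eqref{eq:foc} and \eqref{eq:pay} give $\E_q[g_i(S)]=p_ic_i'(x_i)$. Therefore
\[
\P_p[S\cap I\neq\emptyset]=\P_q[S\cap I\neq\emptyset]=\sum_{i\in I}\E_q[g_i(S)]=\sum_{i\in I}p_ic_i'(x_i)<\sum_{i\in I}p_ic_i'(p_i),
\]
which violates the group constraint for $I$. So $I$ is empty. Then $q=x=b(g,q)$, and $q\geq p$ is an equilibrium of $g$.
\end{proof}

The existence half of the main theorem is now immediate. For uniqueness, we compare two weighted contracts by listing the agents in decreasing order of the ratio of their two weights. Each initial segment of the list does at least as well under the first contract in every outcome. Being a weak inequality, this passes to the closure.

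\begin{thmrep}
\label{thm:main}
Under Assumption~\ref{ass:small}, every maximal equilibrium is implemented by exactly one contract in the closure of the weighted contracts.
\end{thmrep}
\begin{proof}
Let $p$ be maximal. By Lemma~\ref{lem:group} and Proposition~\ref{prop:main}, some $g\in\W$ has an equilibrium $q\geq p$. Maximality gives $q=p$.

Suppose that $h\in\W$ also implements $p$. Take weighted contracts $g^m\to g$ and $h^m\to h$, with weights $\lambda^m$ and $\mu^m$. After passing to a subsequence and relabeling the agents, we may assume that $\lambda^m_1/\mu^m_1\geq\dots\geq\lambda^m_n/\mu^m_n$ for all $m$.

Fix $k\in[n]$, and rescale $\mu^m$ so that $\mu^m_k=\lambda^m_k$, which does not change $h^m$. Then $\lambda^m_i\geq\mu^m_i$ for $i\leq k$, and $\lambda^m_i\leq\mu^m_i$ for $i>k$. So in every outcome the total share of agents $1,\dots,k$ is at least as large under $g^m$ as under $h^m$. In the limit,
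\[
\sum_{i\leq k}g_i(S)\geq\sum_{i\leq k}h_i(S)\qquad\text{for all } S\subseteq[n].
\]
By Lemma~\ref{lem:sge}, the two sides have the same expectation at $p$, and every $S$ has positive probability. So they are equal for every $S$. As $k$ was arbitrary, $g=h$.
\end{proof}

This completes the proof of the main theorem. To restate it in terms of priorities, we recall the explicit description of $\W$, which \citet{ghc} named after the choice axiom of \citet{luce}.

\begin{definition}
A \textit{Luce contract} is specified by weights $\lambda_i>0$ and a complete, transitive relation $\succcurlyeq$ on the agents. Writing $\Top(S)=\{i\in S: i\succcurlyeq j\text{ for all }j\in S\}$, it pays $\lambda_i/\sum_{j\in\Top(S)}\lambda_j$ to each $i\in\Top(S)$, and nothing to anyone else.
\end{definition}

\begin{lemrep}
\label{lem:luce}
The set of Luce contracts is $\W$.
\end{lemrep}
\begin{proof}
Given a Luce contract, let $k_i$ be the number of agents ranked strictly above $i$. Within any nonempty $S$, the number $k_i$ is smallest exactly on $\Top(S)$. So the weighted contracts with weights $\varepsilon^{k_i}\lambda_i$ converge to the given contract as $\varepsilon\downarrow0$.

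Conversely, let $g$ be a limit of weighted contracts with weights $\lambda^m$. Along a subsequence, each ratio $\lambda_i^m/\lambda_j^m$ has a limit $\alpha_{ij}\in[0,\infty]$, and then $g_i(S)=1/\sum_{j\in S}\alpha_{ji}$ for $i\in S$. Declare $i\succcurlyeq j$ if $\alpha_{ij}>0$. This relation is complete and transitive. In each indifference class fix an agent $k$, and set $\lambda_i=\alpha_{ik}\in(0,\infty)$ for the members $i$ of that class. Then $\alpha_{ji}$ equals $\infty$, $\lambda_j/\lambda_i$ or $0$ according as $j$ is ranked above, level with or below $i$. Substituting into the formula for $g_i(S)$ shows that $g$ is the Luce contract with this relation and these weights.
\end{proof}

Theorem~\ref{thm:main} thus says that each maximal equilibrium is implemented by exactly one Luce contract. We now turn to the characterization of maximal equilibria with which the original proof begins. It needs one more observation: once a profile exhausts the budget, raising efforts increases the required payments by more than it increases the probability of a success.

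\begin{lemrep}
\label{lem:top}
Suppose $p\in(0,1)^n$ satisfies the group constraints, with equality for $I=[n]$. Then no profile $q\neq p$ with $q\geq p$ is implementable.
\end{lemrep}
\begin{proof}
Subtracting the constraint for $[n]\setminus\{i\}$ from the equality for $[n]$ gives $p_ic_i'(p_i)\geq\P_p[S=\{i\}]$. That is, $c_i'(p_i)\geq\prod_{j\neq i}(1-p_j)$. Now move from $p$ to $q$ one coordinate at a time. The $i$th move raises the probability of $S\neq\emptyset$ by at most $(q_i-p_i)\prod_{j\neq i}(1-p_j)$. Hence
\[
\P_q[S\neq\emptyset]\leq\P_p[S\neq\emptyset]+\sum_i(q_i-p_i)c_i'(p_i)=\sum_iq_ic_i'(p_i)<\sum_iq_ic_i'(q_i).
\]
By Lemma~\ref{lem:group}, $q$ is not implementable.
\end{proof}

\begin{thmrep}
\label{thm:sge}
Under Assumption~\ref{ass:small}, an equilibrium $p$ of a contract $f$ is maximal if and only if $f$ is SGE.
\end{thmrep}
\begin{proof}
By Lemma~\ref{lem:sge}, any equilibrium of an SGE contract is interior and meets the group constraint for $[n]$ with equality. So if $f$ is SGE, then $p$ is maximal by Lemmas~\ref{lem:group} and~\ref{lem:top}.

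If $p$ is maximal, then by Theorem~\ref{thm:main} it is an equilibrium of some SGE contract. So $p$ is interior, every $S$ has positive probability, and the two ends of \eqref{eq:chain} agree for $I=[n]$. All the inequalities in \eqref{eq:chain} are then equalities for the given contract $f$. The second forces $f_i(S)=0$ for $i\notin S$, and the third forces $\sum_{i\in S}f_i(S)=1$ for $S\neq\emptyset$.
\end{proof}

In the original treatment, the ``only if'' direction is the long step. Here it reduces to checking the case of equality in Lemma~\ref{lem:group}.

\section{Luce contracts without a small budget}

Proposition~\ref{prop:main} does not rely on Assumption~\ref{ass:small}, because an agent who lags behind her target cannot be at the corner $x_i=1$. The optimality of Luce contracts therefore holds for every budget, with no restriction to interior equilibria.

\begin{correp}
\label{cor:opt}
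For every budget, each maximal equilibrium is implemented by a Luce contract, and the maximum of $V$ over all implementable profiles is attained at an equilibrium of a Luce contract.
\end{correp}
\begin{proof}
By Lemma~\ref{lem:group}, Proposition~\ref{prop:main} and Lemma~\ref{lem:luce}, every implementable profile lies weakly below an equilibrium of a Luce contract. This gives the first claim. The pairs $(g,q)\in\W\times[0,1]^n$ with $q=b(g,q)$ form a compact set, which is nonempty by Proposition~\ref{prop:main} with $p=0$. So $V(q)$ attains a maximum on this set. Since $V$ is increasing, no implementable profile does better.
\end{proof}

Uniqueness, on the other hand, can fail with a large budget. If $n=2$ and $c_i(p_i)=p_i^2/8$, then $(1,1)$ is implemented by every weighted contract with $\lambda_1/(\lambda_1+\lambda_2)\in[\frac14,\frac34]$.

We can also recover the other ingredient of the original proof, which concerns a principal who may choose the size of the budget. For this statement we return to the original units of money.

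\begin{proprep}
\label{prop:free}
Let $p\in(0,1)^n$ and $B=\sum_ip_ic_i'(p_i)/\P_p[S\neq\emptyset]$. A Luce contract with some budget implements $p$ if and only if
\[
\sum_{i\in I}p_ic_i'(p_i)\leq B\cdot\P_p[S\cap I\neq\emptyset]\qquad\text{for all } I\subseteq[n],
\]
and in that case the budget must be $B$.
\end{proprep}
\begin{proof}
Suppose a Luce contract $g$ with budget $B'$ implements $p$. Since $p$ is interior, \eqref{eq:foc} and \eqref{eq:pay} give $p_ic_i'(p_i)=B'\,\E_p[g_i(S)]$. Summing over $i$ shows that $B'=B$, and Lemma~\ref{lem:group} gives the inequalities.

Conversely, once costs are divided by $B$, the inequalities are the group constraints, with equality for $[n]$. By Proposition~\ref{prop:main} and Lemma~\ref{lem:luce}, some Luce contract has an equilibrium $q\geq p$. By Lemma~\ref{lem:top}, $q=p$.
\end{proof}

\section{Conclusion}

We have given a short proof that each maximal equilibrium is implemented by exactly one Luce contract. Its main idea is to give priority to the agents who lag behind an implementable target, since a group with first claim on the budget cannot consist entirely of such agents. The same idea yields the other two characterizations of \citet{ghc} and covers budgets of any size.

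The proof does not provide a procedure for finding the contract. It would be useful to know whether repeatedly raising the weights of lagging agents converges to it, and whether a similar construction identifies a small sufficient family of contracts when tasks have more than two outcomes.

\newpage
\end{document}
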